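# Adam-family Methods for Nonsmooth Optimization without Timescale Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Adam-family methods for nonsmooth, nonconvex functions, such as the losses of ReLU networks. The existing almost sure convergence theory for Adam on these problems requires $1-\beta_1$ and $1-\beta_2$ to be proportional to the stepsize. We remove this coupling for expectations of definable functions, by means of a chain rule that holds uniformly over all length scales. The parameter $\beta_1$ may be constant, and $\beta_2$ may tend to $1$ arbitrarily slowly. When both are constant, the iterates approach a neighborhood of the stationary set that shrinks as $\beta_2\to1$. For coercive objectives and small stepsizes, the iterates are bounded with high probability. For Lipschitz definable finite sums, the original Adam with a constant, nonrandom stepsize reaches $(\delta,\epsilon)$-stationarity in $O(\delta^{-1}\epsilon^{-4})$ iterations. Finally, we show that the constant $4$ in the condition $1-\beta_2\le4(1-\beta_1)$ is sharp, and that the coupling cannot be removed for general conservative fields.

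## 1. Introduction

We consider the problem
$$\min_{x\in\mathbb R^n} f(x),\tag{UNP}$$
where $f$ is locally Lipschitz and may be neither smooth nor Clarke regular. Given stochastic subgradients $g_k$, Adam (Kingma and Ba, 2015) performs, up to bias correction and the placement of $\varepsilon$,
$$m_{k+1}=(1-a_k)m_k+a_kg_k,\qquad v_{k+1}=(1-b_k)v_k+b_kg_k^2,\qquad x_{k+1}=x_k-\eta_k\frac{m_{k+1}}{\sqrt{v_{k+1}+\varepsilon}}.$$
Here $a_k=1-\beta_{1,k}$ and $b_k=1-\beta_{2,k}$.

For smooth $f$, Barakat and Bianchi (2021) analyze Adam through a differential equation. Zhang et al. (2022) show that constant parameters with $\beta_2$ close to $1$ give convergence to a neighborhood of stationarity.

For nonsmooth $f$, the basic result is due to Xiao, Hu, Liu and Toh (2024). If $a_k=\tau_1\eta_k$ and $b_k=\tau_2\eta_k$ with $\tau_2\le4\tau_1$, and the iterates are bounded, then almost surely all cluster points are stationary for the conservative field used to differentiate $f$. Xiao, Hu and Toh (2023) establish boundedness under the same coupling. Ding, Xiao and Toh (2023) allow other stepsizes, but for a different method with decoupled weight decay. Table 1 compares these results with ours.

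| | Parameters $(a_k,b_k)$ | Change to Adam | Boundedness proved | Finite-time bound |
|---|---|---|---|---|
| Xiao, Hu, Liu and Toh (2024) | proportional to $\eta_k$ | none | no | no |
| Xiao, Hu and Toh (2023) | proportional to $\eta_k$ | none | yes | no |
| Liu (2026) | constant | random stepsizes | not addressed | yes |
| This work (definable losses) | uncoupled or constant | none | yes | yes |

*Table 1: Guarantees for Adam on nonsmooth nonconvex problems.*

In practice $\beta_1$ and $\beta_2$ stay fixed while the stepsize decays. The difference can matter: on nonsmooth problems, the Muon optimizer converges under the coupled schedule but can fail for every fixed momentum (Lai, Lin and Zhang, 2026). We therefore ask:

> Does Adam keep its guarantees on nonsmooth problems when its momentum parameters are not tied to the stepsize?

### 1.1 Challenges from Fast Preconditioners

When $\eta_k/b_k\to0$, the preconditioner changes infinitely fast on the timescale of $x_k$. The limiting differential inclusion then averages *preconditioned* subgradients, and such averages need not be descent directions. For example, the three permutations of $(5,-1,-1)$ have mean $(1,1,1)$, while their sign vectors have mean $-\frac13(1,1,1)$. Thus the usual stochastic approximation argument (Benaïm, Hofbauer and Sorin, 2005) does not apply.

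We instead magnify the trajectory to the length scale $\eta_k/b_k$, on which the preconditioner is continuous. Since this scale tends to zero, we need a chain rule that is uniform over scales.

### 1.2 Challenges from Nonrandom Stepsizes

Finite-time bounds for Adam on nonsmooth problems come from the online-to-nonconvex conversion (Cutkosky, Mehta and Orabona, 2023; Ahn and Cutkosky, 2024), which relies on randomizing each step. Liu (2026) obtains the rate $T^{-2/13}$ for Adam with exponentially distributed stepsizes, and leaves nonrandom stepsizes as an open problem. Complexity is also listed as open by Xiao, Hu, Liu and Toh (2024).

For the plain subgradient method on semialgebraic functions, Chzhen and Schechtman (2026) prove rates whose exponent deteriorates with the number of strata dimensions.

### 1.3 Contributions

- **A uniform chain rule.** For a definable conservative field, subgradients taken within distance $r$ of a segment satisfy the chain rule along that segment with error $O(r)$ (Proposition 2).
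- **Convergence without coupling.** Theorem 1 treats a general class of preconditioned momentum methods. For Adam, NAdam, AdaBelief, AMSGrad and Yogi, it gives exact convergence when $b_k\to0$ and approximate convergence for constant parameters (Corollaries 1 and 2). Theorem 2 proves boundedness of the iterates.
- **Complexity.** Theorem 3 answers Liu's question for Lipschitz definable finite sums, with exponents that do not depend on the function or the dimension.
- **Sharpness.** For every ratio $b_k/a_k>4$, Adam can fail to minimize $|x|$ (Proposition 5). Without the uniform chain rule, uncoupled Adam can converge to a nonstationary point (Proposition 6).

Corollary 1 contains the convergence result for Adam-family methods in Xiao, Hu, Liu and Toh (2024, Corollary 1). Their framework also covers clipped methods under heavy-tailed noise, which we do not treat: our stochastic subgradients are locally bounded.

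### 1.4 Organization

Section 2 collects preliminaries. Section 3 proves the chain rule and the general convergence theorem. Sections 4 and 5 apply them to Adam-family methods. Section 6 gives the two counterexamples, and Section 7 concludes.

## 2. Preliminary

### 2.1 Basic Notations

Products ($\odot$), powers and inequalities of vectors are entrywise. We write $\mathbb B_R$ for the closed ball of radius $R$ about the origin, and $\|m\|_H^2=\langle m,Hm\rangle$. A *range* $I=[p,q)$ is a set of consecutive integers. Given stepsizes $\eta_k$, its *duration* is $\ell(I)=\sum_{k\in I}\eta_k$. A sequence $\{\mu_k\}$ has *bounded variation* if $\sum_k|\mu_{k+1}-\mu_k|<\infty$.

### 2.2 Probability Theory

For a sequence $\{\xi_k\}$ in $\mathbb R^n$ and a range $I=[p,q)$, put
$$N(I)=\max_{p\le i\le q}\Big\|\sum_{k=p}^{i-1}\eta_k\xi_k\Big\|,\qquad \sigma(I)=\Big(\sum_{k\in I}\eta_k^2\Big)^{1/2}.$$

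**Proposition 1.** *Let $\{\xi_k\}$ be a martingale difference sequence with $\|\xi_k\|\le2M$. Let the stepsizes and the consecutive ranges $I_1,\dots,I_J$ be deterministic. Then for all $t>0$,*
$$\mathbb P\Big(\sum_lN(I_l)>6nM\sum_l\sigma(I_l)+nt\Big)\le n\exp\Big(-\frac{t^2}{48M^2\sum_l\sigma(I_l)^2}\Big).$$

*Proof.* By a union bound over coordinates, we may assume $n=1$. Let $\varsigma_l=2M\sigma(I_l)$, and let $\mathbb E_l$ denote expectation conditional on the past of $I_l$. Hoeffding's lemma and Doob's $L^2$ inequality give
$$\mathbb E_le^{\theta N(I_l)}\le8e^{\theta^2\varsigma_l^2/2}\qquad(\theta>0).$$
If $\theta\varsigma_l\ge1$, the right side is at most $e^{3\theta^2\varsigma_l^2}$. If $\theta\varsigma_l<1$, Jensen's inequality and the case $\theta=1/\varsigma_l$ bound the left side by $e^{3\theta\varsigma_l}$. Successive conditioning therefore gives
$$\mathbb E\exp\Big(\theta\sum_lN(I_l)\Big)\le\exp\Big(3\theta\sum_l\varsigma_l+3\theta^2\sum_l\varsigma_l^2\Big).$$
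Apply Markov's inequality with $\theta=t/(6\sum_l\varsigma_l^2)$. ∎

### 2.3 Nonsmooth Analysis

**Definition 1** (Bolte and Pauwels, 2021). Let $D:\mathbb R^n\rightrightarrows\mathbb R^n$ be graph-closed and locally bounded, with nonempty values. It is a *conservative field* for $f$ if
$$f(\gamma(1))-f(\gamma(0))=\int_0^1\langle d(t),\dot\gamma(t)\rangle\,dt$$
for every absolutely continuous curve $\gamma$ and every measurable $d$ with $d(t)\in D(\gamma(t))$ almost everywhere.

In that case $\operatorname{conv}D$ is also conservative, and it contains the Clarke subdifferential $\partial f$. *Definable* means definable in an o-minimal structure on the real field. Backpropagation through definable blocks returns elements of a definable conservative field (Bolte and Pauwels, 2021).

We use three standard facts. The first is from Aubin and Cellina (1984, Section 1.4). The other two are from van den Dries and Miller (1996, Section 4), where (F3) follows from monotonicity and uniform finiteness.

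- **(F1)** Let $D$ be graph-closed, locally bounded and convex-valued. Suppose $z_j\to z$ uniformly on a compact interval, $d_j(t)\in D(z_j(t))$, and $d_j\rightharpoonup d$ weakly in $L^2$. Then $d(t)\in D(z(t))$ almost everywhere.
- **(F2)** A definable set-valued map with nonempty values has a definable selection.
- **(F3)** Let $w(\pi,t)$ be a definable real function of a parameter $\pi$ and of $t\in[0,1]$. There is an integer $N_0$ such that, for every $\pi$, removing at most $N_0$ points from $[0,1]$ leaves open intervals on which $w(\pi,\cdot)$ is $C^1$ and monotone.

## 3. A General Framework for Convergence Properties

### 3.1 A Chain Rule that Is Uniform over Scales

A *sampled path* of $D$ is a pair $(z,d)$ of step functions on $[0,1]$ with $d(t)\in\operatorname{conv}D(z(t))$. Write $\Delta z=z(1)-z(0)$, and set
$$r(z)=\sup_t\|z(t)-z(0)-t\Delta z\|,\qquad \operatorname{Err}_f(z,d)=f(z(1))-f(z(0))-\int_0^1\langle d(t),\Delta z\rangle\,dt.$$

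**Definition 2.** A conservative field for $f$ is *uniformly conservative* if, for all $R,\epsilon>0$, there is $C$ such that every sampled path with $z$ in $\mathbb B_R$ satisfies
$$|\operatorname{Err}_f(z,d)|\le\epsilon\|\Delta z\|+C\,r(z).$$

**Proposition 2.** *Let $D$ be a definable conservative field for $f$. There is a constant $C_D$ such that every sampled path satisfies*
$$|\operatorname{Err}_f(z,d)|\le C_D\,L\,r(z),$$
*where $L$ is any bound for $D$ on the closed $r(z)$-neighborhood of the segment $[z(0),z(1)]$.*

*Proof.* Put $x=z(0)$, $u=\Delta z$ and $r=r(z)$. For each $t$, maximize $\langle d,u\rangle$ over the nonempty compact set
$$\{(w,d):\ \|w\|\le r,\ d\in D(x+tu+w)\}.$$
By (F2), a maximizer $(w(t),d^*(t))$ can be chosen definably in $(x,u,r,t)$. By (F3), up to finitely many points, $[0,1]$ is a union of at most $N_1$ open intervals on which every coordinate of $w$ is $C^1$ and monotone. The number $N_1$ depends only on $D$.

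On such an interval $(t_0,t_1)$ we have $\int\|\dot w\|\le2nr$, so $\gamma(t)=x+tu+w(t)$ extends to an absolutely continuous curve on $[t_0,t_1]$. The neighborhood of the segment is convex, so $f$ is $L$-Lipschitz on it. The chain rule along $\gamma$ gives
$$\int_{t_0}^{t_1}\langle d^*,u\rangle=f(\gamma(t_1))-f(\gamma(t_0))-\int_{t_0}^{t_1}\langle d^*,\dot w\rangle\le f(x+t_1u)-f(x+t_0u)+2(n+1)Lr.$$
Sum over the intervals and use $\langle d(t),u\rangle\le\langle d^*(t),u\rangle$. This yields $-\operatorname{Err}_f(z,d)\le2(n+1)N_1Lr$. Reversing the path changes the sign of $\operatorname{Err}_f$ and gives the other inequality. ∎

A related qualitative result is that of Schechtman (2024): conservativity passes to limits of uniformly Lipschitz definable families. Proposition 2 is quantitative, and Definition 2 has the advantage of being stable under expectations (Proposition 4).

**Lemma 1.** *Let $D$ be a convex-valued conservative field for $f$. Let $(z_j,d_j)$ be sampled paths in a fixed ball, and let $\ell_j>0$ be bounded. Suppose $y_j:=(z_j-z_j(0))/\ell_j$ converges uniformly to a Lipschitz curve $y$, and $d_j\rightharpoonup d$ in $L^2$. If $D$ is uniformly conservative, or if $\inf_j\ell_j>0$, then*
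$$\frac{f(z_j(1))-f(z_j(0))}{\ell_j}\to\int_0^1\langle d,\dot y\rangle\,dt.$$

*Proof.* Suppose $\inf\ell_j>0$. Every subsequence has a further subsequence along which $\ell_j\to\ell>0$ and $z_j(0)\to\bar z$. The claim follows from (F1) and the chain rule along $\bar z+\ell y$.

Now suppose $D$ is uniformly conservative, and fix $\epsilon$ and the corresponding $C$. Divide $[0,1]$ into $J$ equal intervals, and let $y^J$ be the piecewise affine interpolant of $y$. On the $i$-th interval, $z_j$ deviates from its chord by at most
$$\ell_j\Big(\int_{(i-1)/J}^{i/J}\|\dot y-\dot y^J\|\,dt+2\|y_j-y\|_\infty\Big).$$
Apply Definition 2 on each interval, sum, divide by $\ell_j$, and let $j\to\infty$:
$$\limsup_j\Big|\frac{f(z_j(1))-f(z_j(0))}{\ell_j}-\int_0^1\langle d,\dot y^J\rangle\Big|\le\epsilon\operatorname{Lip}(y)+C\|\dot y-\dot y^J\|_{L^1}.$$
The function $\dot y^J$ consists of the averages of $\dot y$ over the intervals, so $\dot y^J\to\dot y$ in $L^1$. Let $J\to\infty$ and then $\epsilon\to0$. ∎

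### 3.2 Convergence to $D_f$-stationary Points

We consider the scheme
$$m_{k+1}=(1-a_k)m_k+a_kg_k,\qquad x_{k+1}=x_k-\eta_k\big(H_{k+1}(m_{k+1}+\alpha g_k)+e_k\big).\tag{AFM}$$
Here $\alpha\ge0$, the $H_k$ are symmetric matrices, and $e_k$ is an error that will account for bias correction. No update rule is imposed on $H_k$, which may depend on the current sample. A sequence $\{b_k\}$ will bound its rate of change.

**Assumption 1.** $D_f$ is a convex-valued conservative field for $f$. With $\mathcal S=\{x:0\in D_f(x)\}$, the set $f(\mathcal S)$ has empty interior.

**Assumption 2.**

1. For a filtration $\{\mathcal F_k\}$, the iterate $x_k$ is $\mathcal F_k$-measurable and $g_k$ is $\mathcal F_{k+1}$-measurable. Moreover, $\|g_k\|\le G_k$ for a finite $\mathcal F_k$-measurable $G_k$, and $d_k:=\mathbb E[g_k\mid\mathcal F_k]\in D_f(x_k)$. We put $\xi_k=g_k-d_k$.
2. The numbers $\eta_k>0$ and $a_k,b_k\in(0,1]$ are deterministic, $\{a_k\}$ converges, $\sum_k\eta_k=\infty$, and $\eta_k\log k\to0$.
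3. The sequences $\mu_k=\eta_k/a_k$ and $\nu_k=\eta_k/b_k$ have bounded variation.

The numbers $\mu_k$ and $\nu_k$ are the memory lengths of the momentum and of the preconditioner. In the coupled regime they are constant. Here they may tend to zero at unrelated rates.

**Definition 3.** Let $M\ge1$. A range $[p,q)$, possibly infinite, is *$M$-admissible* if the following hold for $p\le i\le k\le q$.

- **(A1)** $\|x_k\|,\|m_k\|,\mu_k,\nu_k\le M$ and $M^{-1}I\preceq H_k\preceq MI$. Also $G_k\le M$ if $k<q$.
- **(A2)** $\|H_k-H_i\|\le M(b_i+\dots+b_{k-1})^{1/2}$.
- **(A3)** $(1-a_k)^2H_{k+1}\preceq(1-a_k/M)H_k$ if $k<q$.
- **(A4)** $D_f$ is uniformly conservative, or $\nu_k\ge1/M$.

Let $\Omega_M$ be the event that $e_k\to0$ and $[p,\infty)$ is $M$-admissible for some $p$.

Fix $M\ge1$ and $T>0$. We use the energy
$$\Phi_k=f(x_k)+Q_k,\qquad Q_k=\tfrac12\mu_k\|m_k\|_{H_k}^2.$$
It is a discrete, variable-scale version of the Lyapunov function of Barakat and Bianchi (2021) and of Xiao, Hu, Liu and Toh (2024). For $I=[p,q)$, define
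$$V(I)=\sum_{k\in I}\big(|\mu_{k+1}-\mu_k|+|\nu_{k+1}-\nu_k|\big),\qquad u(I)=\max_{p\le i\le q}\Big(\|x_i-x_p\|+\Big\|\sum_{k=p}^{i-1}\eta_km_{k+1}\Big\|\Big).$$

We call $I$ *$\delta$-slow* if it is $M$-admissible and $b_k,\|e_k\|,|a_k-a_i|\le\delta$ for all $i,k\in I$. We call $I$ a *block* if $1\le\sum_{k\in I}b_k\le2$. An admissible block has duration at most $2M$.

Lemmas 2–5 and Proposition 3 are deterministic. Their constants depend only on $f,D_f,\alpha,M,T$ and the quantities named in their statements.

**Lemma 2.**

*(a) If $H_{k+1}\succeq0$ and $(1-a_k)^2H_{k+1}\preceq(1-\varrho a_k)H_k$, then*
$$\eta_k\langle g_k,H_{k+1}m_{k+1}\rangle\ge\frac{\mu_k}2\big(\|m_{k+1}\|_{H_{k+1}}^2-\|m_k\|_{H_k}^2\big)+\frac{\varrho\eta_k}2\|m_k\|_{H_k}^2.$$
*In particular, on an admissible range,*
$$Q_{k+1}-Q_k\le\eta_k\langle g_k,H_{k+1}m_{k+1}\rangle-\frac{\eta_k}{2M^2}\|m_k\|^2+\frac{M^3}2|\mu_{k+1}-\mu_k|.\tag{1}$$

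*(b) If $I=[p,q)$ is $\delta$-slow and $p\le i\le q$, then*
$$\Big\|\sum_{k=p}^{i-1}\eta_k(g_k-m_{k+1})\Big\|\le\mu_i\|m_i\|+\mu_p\|m_p\|+MV(I)+2M\delta\,\ell(I).\tag{2}$$

*Proof.* (a) We have $\eta_kg_k=\mu_k(m_{k+1}-(1-a_k)m_k)$. By Young's inequality, the left side is at least
$$\tfrac12\mu_k\big(\|m_{k+1}\|^2_{H_{k+1}}-(1-a_k)^2\|m_k\|^2_{H_{k+1}}\big).$$
Now use the hypothesis and $\mu_ka_k=\eta_k$.

(b) We have $\eta_k(g_k-m_{k+1})=(1-a_k)\mu_k(m_{k+1}-m_k)$ and $\mu_k\|m_{k+1}-m_k\|\le2M\eta_k$. Replacing $1-a_k$ by $1-a_p$ therefore costs at most $2M\delta\ell(I)$. Summation by parts bounds the remaining sum. ∎

The next proposition is the main step.

**Proposition 3.** *Let $c_0=1/(8M^4(1+\alpha))$. For every $\epsilon>0$ there are $\delta,C>0$ such that every $\delta$-slow block $I=[p,q)$ satisfies*
$$\Phi_q-\Phi_p\le-c_0\frac{u(I)^2}{\ell(I)}+\epsilon\,\ell(I)+C\big(N(I)+V(I)\big).$$

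*Proof.* We omit the argument $I$. For $\delta\le1$, (A1) and (1) give
$$\Phi_q-\Phi_p+c_0u^2/\ell\le C_0(\ell+V)$$
with a fixed constant $C_0$. This settles the blocks with $N+V>\delta\ell$, with $C=C_0(1+1/\delta)$.

It remains to find $\delta$ such that the inequality holds without its last term whenever $N+V\le\delta\ell$. If there were no such $\delta$, there would be $\delta_j\le1/4$ tending to $0$, and $\delta_j$-slow blocks with
$$N+V\le\delta_j\ell,\qquad (\Phi_q-\Phi_p)/\ell>-c_0(u/\ell)^2+\epsilon.\tag{3}$$
The blocks may come from different trajectories. We suppress their index $j$.

*Step 1: rescaling.* Since $\ell=\sum_{k\in I}\nu_kb_k$, we have $\min_I\nu_k\le\ell\le2\max_I\nu_k$. Together with $V\le\ell/4$, this gives $\ell/4\le\nu_k\le2\ell$ on $I$. Put $t_k=\ell([p,k))/\ell$. Then
$$t_{k+1}-t_k\le2\delta_j,\qquad b_k\le4(t_{k+1}-t_k).$$
Let $z_j,\mathbf d_j,\mathbf g_j,\mathbf m_j,\mathbf H_j$ be the step functions equal to $x_k,d_k,g_k,m_{k+1},H_{k+1}$ on $[t_k,t_{k+1})$. Set $z_j(1)=x_q$, and choose any $\mathbf d_j(1)\in D_f(x_q)$.

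By (A2),
$$\|\mathbf H_j(t)-\mathbf H_j(t')\|\le2M(|t-t'|+2\delta_j)^{1/2}.$$
Along a subsequence, $\mathbf H_j\to H$ uniformly, $\mathbf d_j\rightharpoonup d$, $\mathbf m_j\rightharpoonup m$, and $\mu_p/\ell\to\mu^*\in[0,\infty]$. Because $N/\ell\to0$, we also have $\mathbf g_j\rightharpoonup d$. Hence $(z_j-x_p)/\ell$ converges uniformly to
$$y(t)=-\int_0^tH(m+\alpha d).$$
By (A4) and $\ell\ge\min_I\nu_k$, Lemma 1 applies and gives
$$\frac{f(x_q)-f(x_p)}{\ell}\to-\int_0^1\langle d,H(m+\alpha d)\rangle.\tag{4}$$
Put $S=\int_0^1(\|m\|^2+\alpha\|d\|^2)$. Then
$$\lim\,(u/\ell)^2\le\Big(2M\int_0^1(\|m\|+\alpha\|d\|)\Big)^2\le4M^2(1+\alpha)S.\tag{5}$$

*Step 2: the case $\mu^*>0$.* Since $V/\ell\to0$, the ratio $\mu_k/\ell$ is bounded away from zero on $I$ for large $j$. Thus
$$\|m_{k+1}-m_k\|\le2M\eta_k/\mu_k=O(t_{k+1}-t_k),$$
and $\mathbf m_j\to m$ uniformly along a further subsequence. Summing (1) gives
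$$\limsup\frac{Q_q-Q_p}{\ell}\le\int_0^1\langle d,Hm\rangle-\frac1{2M^2}\int_0^1\|m\|^2.$$
Adding (4) yields $\limsup(\Phi_q-\Phi_p)/\ell\le-S/(2M^2)$.

*Step 3: the case $\mu^*=0$.* Now $\max_{p\le k\le q}\mu_k=o(\ell)$, so $Q_p$ and $Q_q$ are $o(\ell)$. By (2), $m=d$. Then (4) gives
$$\lim\frac{\Phi_q-\Phi_p}{\ell}=-(1+\alpha)\int_0^1\|d\|_H^2\le-\frac S{2M^2}.$$

In both cases, (5) contradicts (3). ∎

A *window* $W$ is a union of consecutive blocks $I_l$ with $T\le\ell(W)\le T+2M$. It is *$\delta$-accurate* if it is $\delta$-slow and
$$\sum_lN(I_l)+V(W)\le\delta.$$
Let $\Lambda=f(\mathcal S\cap\mathbb B_M)$. This is a compact set with empty interior.

**Lemma 3.** *Let $c_1=c_0/(T+2M)$. For every $\epsilon>0$ there is $\delta>0$ such that every $\delta$-accurate window $W=[p,q)$ satisfies*
$$\Phi_q-\Phi_p\le-c_1u(W)^2+\epsilon.$$

*Proof.* Sum Proposition 3 over the blocks, with $\epsilon/(2T+4M)$ in place of $\epsilon$, and decrease $\delta$ so that $C\delta\le\epsilon/2$. By the Cauchy–Schwarz inequality,
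$$u(W)^2\le\Big(\sum_lu(I_l)\Big)^2\le\ell(W)\sum_l\frac{u(I_l)^2}{\ell(I_l)}.\qquad∎$$

**Lemma 4.** *For every $\epsilon>0$ there is $\delta>0$ with the following property. If $W=[p,q)$ is a $\delta$-accurate window and $u(W)\le\delta$, then some $\bar x\in\mathcal S\cap\mathbb B_M$ satisfies*
$$\|x_k-\bar x\|\le\epsilon,\qquad |f(x_k)-f(\bar x)|\le\epsilon,\qquad |\Phi_p-f(\bar x)|\le\epsilon\qquad(p\le k\le q).$$

*Proof.* Take any sequence of such windows with $\delta\to0$, and pass to a subsequence with $x_p\to\bar x$. All iterates in the windows converge uniformly to $\bar x$, and $\eta_k\le M\delta\to0$. It suffices to show that $Q_p\to0$ and $\bar x\in\mathcal S$.

Let $i$ be either $p$ or the last index with $\ell([p,i))\le T/2$. We claim that $\mu_i\|m_i\|\to0$. Otherwise, along a subsequence, $\mu_i\ge\kappa$ and $\|m_i\|\ge\kappa$ for some $\kappa>0$. Since $V(W)\to0$, we then have $\mu_k\ge\kappa/2$ throughout $W$, and so
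$$\|m_{k+1}-m_i\|\le(4M/\kappa)\,\ell([i,k+1)).$$
Put $\tau=\min\{T/2,\kappa^2/(8M)\}$, and let $i'$ be the last index with $\ell([i,i'))\le\tau$. Then
$$2u(W)\ge\Big\|\sum_{k=i}^{i'-1}\eta_km_{k+1}\Big\|\ge\frac\kappa2\,\ell([i,i'))\to\frac{\kappa\tau}2.$$
This contradiction proves the claim.

Taking $i=p$ gives $Q_p\to0$. For the other choice of $i$, (2) and the bounds on $u(W)$ and on the noise give $\sum_{k=p}^{i-1}\eta_kd_k\to0$, while $\ell([p,i))\to T/2$. Hence convex combinations of the vectors $d_k\in D_f(x_k)$ tend to $0$. Since $D_f$ is upper semicontinuous with compact convex values, $0\in D_f(\bar x)$. ∎

The next lemma adapts the standard use of noncritical levels as barriers (Benaïm, Hofbauer and Sorin, 2005; Davis et al., 2020; Josz and Lai, 2023).

**Lemma 5.** *For every $y\notin\Lambda$ there is $\delta>0$ such that, on every $\delta$-accurate window $[p,q)$, the inequality $\Phi_p\le y$ implies $\Phi_q\le y$.*

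*Proof.* Choose $\zeta>0$ with $\operatorname{dist}(y,\Lambda)>2\zeta$. Let $\delta'$ be given by Lemma 4 for $\zeta$. Let $\delta\le\delta'$ be given by Lemma 3 for $\min\{\zeta,c_1\delta'^2\}$.

If $\Phi_p\le y-\zeta$, then $\Phi_q\le y$. Otherwise $\operatorname{dist}(\Phi_p,\Lambda)>\zeta$. Lemma 4 then forces $u(W)>\delta'$, and Lemma 3 gives $\Phi_q\le\Phi_p$. ∎

We now control the noise. Suppose $\nu_k\le M$ for $k\ge k_0$. Divide $[k_0,\infty)$ greedily into blocks, and group these greedily into windows $W_0,W_1,\dots$. This partition is deterministic.

Let $\widetilde N_i$ be the sum of $N(I)$ over the blocks of $W_i$, computed with the truncated noise $\xi_k\mathbf 1_{\{G_k\le M\}}$. The truncation has no effect on an admissible window. Put $\bar\epsilon_i=\sup_{k\ge i}\eta_k\log(k+2)$.

**Lemma 6.** *For every $\delta\in(0,1]$ there are $\bar b(\delta)\in(0,\delta]$ and $c_2>0$, depending only on $\delta,n,M,T$, such that the following holds. If $b_k\le\bar b(\delta)$ on $W_i$ and $V(W_i)\le\delta/2$, then*
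$$\mathbb P(\widetilde N_i>\delta/2)\le n(i+2)^{-c_2/\bar\epsilon_i}.$$

*Proof.* On a block $I$ of $W_i$, we have $\eta_k=\nu_kb_k\le\bar b(\delta)(\ell(I)+V(I))$. Hence $\sigma(I)\le\bar b(\delta)^{1/2}(\ell(I)+V(I))$. Choose $\bar b(\delta)$ so that
$$6nM\,\bar b(\delta)^{1/2}(T+2M+1)\le\delta/4.$$
All indices in $W_i$ are at least $i$, so $\sum_{k\in W_i}\eta_k^2\le(T+2M)\bar\epsilon_i/\log(i+2)$. Apply Proposition 1 with $t=\delta/(4n)$. ∎

**Theorem 1.** *Suppose Assumptions 1 and 2 hold. For all $M\ge1$ and $\epsilon>0$ there is $\bar b>0$, depending only on $f,D_f,\alpha,M,\epsilon$, with the following property. If $\limsup_kb_k<\bar b$, then almost surely on $\Omega_M$,*
$$\limsup_k\operatorname{dist}(x_k,\mathcal S)\le\epsilon,\qquad \limsup_kf(x_k)-\liminf_kf(x_k)\le\epsilon.\tag{6}$$
*In particular, if $b_k\to0$, then almost surely on $\bigcup_M\Omega_M$ every cluster point of $\{x_k\}$ lies in $\mathcal S$ and $\{f(x_k)\}$ converges.*

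*Proof.* Take $T=1$. Let $\delta_1$ be given by Lemma 4 for $\epsilon/8$, and put $\theta=\min\{\epsilon/2,c_1\delta_1^2/2\}$.

On admissible ranges, $\Phi_k$ lies in a fixed compact interval. Choose levels $y_0<\dots<y_J$ outside $\Lambda$, with gaps at most $\theta$, such that $(y_0,y_J)$ contains this interval. Choose $\delta\le\min\{1,\delta_1\}$ so that Lemma 3 holds with error $\theta$ and Lemma 5 holds for every $y_j$. Set $\bar b=\bar b(\delta)$.

We may assume that $\Omega_M$ is nonempty, so that $\nu_k\le M$ eventually. By Assumption 2, $V(W_i)\to0$ and $\bar\epsilon_i\to0$. Lemma 6 and the Borel–Cantelli lemma show that, almost surely on $\Omega_M$, all late windows are $\delta$-accurate.

Let $\phi_i$ be the value of $\Phi$ at the start of $W_i$. By Lemma 5, the integer $\min\{j:\phi_i\le y_j\}$ is eventually nonincreasing, and hence eventually constant. Thus all late $\phi_i$ lie in one interval of length at most $\theta$. Lemma 3 gives $c_1u(W_i)^2\le2\theta$, so $u(W_i)\le\delta_1$.

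By Lemma 4, every iterate in a late window $W_i$ satisfies $\operatorname{dist}(x_k,\mathcal S)\le\epsilon/8$ and $|f(x_k)-\phi_i|\le\epsilon/4$. This proves (6). The last assertion follows by taking countably many $M$ and $\epsilon$. ∎

**Remark 1.** In the coupled regime $\nu_k$ is constant, so (A4) holds for every conservative field. If $d_k\in\partial f(x_k)$ for all $k$, we may replace $D_f$ by $\partial f$, which inherits Assumption 1 and uniform conservativity. The conclusions then concern Clarke stationary points.

## 4. Applications: Convergence Guarantees for Adam-family Methods

Let $f(x)=\mathbb E_{s\sim P}[f_s(x)]$, where $P$ is a probability measure on $\Theta$.

**Assumption 3.**

1. The function $(x,s)\mapsto f_s(x)$, a set-valued map $D(x,s)$, and a selection $\chi(x,s)\in D(x,s)$ are jointly measurable. For every $x$, the function $s\mapsto f_s(x)$ is integrable.
2. For every $s$, the map $D(\cdot,s)$ is a definable conservative field for $f_s$.
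3. For every $R$, the number $L_R=\sup\{\|d\|:d\in D(x,s),\ x\in\mathbb B_R,\ s\in\Theta\}$ is finite.
4. With $D_f=\operatorname{conv}\mathbb E_s[D(\cdot,s)]$ (Aumann integral), the set $f(\mathcal S)$ has empty interior.

Under items 1–3, $D_f$ is a conservative field for $f$ (Bolte, Le and Pauwels, 2023, Theorem 3.10). Item 4 is automatic for finite sums whose terms and fields are definable in one structure (Bolte and Pauwels, 2021, Theorem 5). In general, $f$ itself need not be definable.

**Proposition 4.** *Under Assumption 3, $D_f$ is uniformly conservative.*

*Proof.* Otherwise there are $R,\epsilon>0$ and sampled paths $(z_j,d_j)$ in $\mathbb B_R$ with
$$|\operatorname{Err}_f(z_j,d_j)|>\epsilon\|\Delta z_j\|+j\,r(z_j).$$
The left side is at most $2L_R\|\Delta z_j\|$. Hence $\Delta z_j\ne0$ and $r(z_j)/\|\Delta z_j\|\to0$.

Each pair $(z_j,d_j)$ takes finitely many values. We can therefore write $d_j=\mathbb E_s[d_{j,s}]$, where $d_{j,s}$ is measurable in $s$ and $(z_j,d_{j,s})$ is a sampled path of $D(\cdot,s)$. The ratio
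$$\operatorname{Err}_{f_s}(z_j,d_{j,s})/\|\Delta z_j\|$$
is bounded by $2L_R$, and it tends to $0$ for each $s$ by Proposition 2. Its expectation tends to $0$ by dominated convergence, a contradiction. ∎

**Algorithm 1.** Fix $x_0,m_0\in\mathbb R^n$, $v_0\ge0$, $\alpha\ge0$ and $\varepsilon>0$. Let $h(v)$ be either $(v+\varepsilon)^{-1/2}$ or $(\sqrt v+\varepsilon)^{-1}$. For $k\ge0$:

1. Sample $s_k\sim P$ independently and set $g_k=\chi(x_k,s_k)$.
2. Set $m_{k+1}=(1-a_k)m_k+a_kg_k$, and update $v_k$ by a rule from Table 2.
3. Set $x_{k+1}=x_k-\eta_k\,h(\rho_{v,k+1}v_{k+1})\odot(\rho_{m,k+1}m_{k+1}+\alpha g_k)$.

| Method | $(v_{k+1}-v_k)/b_k$ |
|---|---|
| Adam ($\alpha=0$), NAdam ($\alpha>0$) | $g_k^2-v_k$ |
| AdaBelief | $(g_k-m_{k+1})^2-v_k$ |
| AMSGrad | $\max\{g_k^2-v_k,0\}$ |
| Yogi | $\operatorname{sign}(g_k^2-v_k)\odot g_k^2$ |

*Table 2: Update rules, following Xiao, Hu, Liu and Toh (2024).*

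**Assumption 4.**

1. Assumption 2(2) holds, and $\rho_{m,k},\rho_{v,k}$ are positive deterministic sequences tending to $1$.
2. There are $b_k'\in[b_k,1]$ with $\limsup b_k'=\limsup b_k$ such that $\eta_k/a_k$ and $\eta_k/b_k'$ have bounded variation.
3. For all large $k$, $b_k\le4a_k$. This is not required for AMSGrad.

The assumption holds for the coupled schedule with $\tau_2\le4\tau_1$. It also holds for
$$\eta_k\propto(k+1)^{-\pi_0},\qquad a_k\propto(k+1)^{-\pi_1},\qquad b_k\propto(k+1)^{-\pi_2}$$
whenever $0<\pi_0\le1$, $0\le\pi_1\le\pi_0$ and $\pi_2>\pi_1$. To see this, take $b_k'=\max\{b_k,\min\{\eta_k,1\}\}$. The coupled theory covers only $\pi_0=\pi_1=\pi_2$.

Algorithm 1 is an instance of (AFM), with $H_k=\operatorname{Diag}h(v_k)$ and $G_k=L_{\|x_k\|}$. The error $e_k$ is the change in the update direction caused by $\rho_{m,k+1}$ and $\rho_{v,k+1}$. We use $b_k'$ as the sequence $b_k$ of Section 3.

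**Lemma 7.** *For every $R>0$ there are $M_R\ge\max\{R,1\}$ and $\hat b_R>0$, independent of the parameter sequences, and a null sequence $\bar e_k$, independent of $\{\eta_k\}$, with the following property. If $\|x_k\|\le R$ for all $k<q$, then, with $M=M_R$:*

- *the bounds on $m_k$ and $H_k$ in (A1) and (A2) hold up to index $q$;*
- *$G_k\le M$ and $\|e_k\|\le\bar e_k$ for $k<q$;*
- *(A3) holds at every $k<q$ with $b_k\le\min\{\hat b_R,4a_k\}$, and at every $k<q$ for AMSGrad.*

*Proof.* Put $\bar L=\max\{\|m_0\|,L_R\}$ and $\bar v=\max\{\|v_0\|_\infty,4\bar L^2\}$. By induction, $\|m_k\|\le\bar L$. Each rule in Table 2 gives
$$0\le v_k\le\bar v,\qquad (1-b_k)v_k\le v_{k+1}\le v_k+b_k\bar v.$$
The function $h$ is positive, decreasing and $\frac12$-Hölder on bounded intervals. This proves the first two items.

By the weighted AM–GM inequality,
$$(1-b)v+\varepsilon\ge(1-b)^{v/(v+\varepsilon)}(v+\varepsilon),$$
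and the same holds with $\sqrt{1-b}$ and $\sqrt v$ in place of $1-b$ and $v$. Hence there is $\vartheta\in(0,1)$, depending only on $\bar v$ and $\varepsilon$, such that $H_{k+1}\preceq(1-b_k)^{-\vartheta/2}H_k$ whenever $b_k<1$.

Put $\hat b_R=(1-\vartheta)/2$ and $\vartheta'=2\vartheta/(1+\vartheta)<1$. If $b_k\le\min\{\hat b_R,4a_k\}$, then
$$(1-a_k)^2(1-b_k)^{-\vartheta/2}\le e^{-2a_k+\vartheta'b_k/2}\le e^{-2(1-\vartheta')a_k}\le1-\tfrac12(1-\vartheta')a_k.$$
This is (A3). For AMSGrad, $H_{k+1}\preceq H_k$, so (A3) is immediate. ∎

**Corollary 1.** *Suppose Assumptions 3 and 4 hold and $b_k\to0$. Then almost surely on $\{\sup_k\|x_k\|<\infty\}$, every cluster point of Algorithm 1 lies in $\mathcal S$ and $\{f(x_k)\}$ converges.*

**Corollary 2.** *Suppose Assumption 3 holds. For all $R,\epsilon>0$ there is $\bar b>0$ with the following property. Run Algorithm 1 with $a_k=1-\beta_1$ and $b_k=1-\beta_2$, where $\beta_1,\beta_2\in[0,1)$ and*
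$$1-\beta_2\le\min\{\bar b,\,4(1-\beta_1)\}.$$
*Use any nonincreasing stepsizes satisfying Assumption 4(1). Then (6) holds almost surely on $\{\sup_k\|x_k\|\le R\}$.*

*Proof of Corollaries 1 and 2.* By Proposition 4 and Lemma 7, the event $\{\sup_k\|x_k\|\le R\}$ is contained in $\Omega_M$ whenever $M\ge M_R$ is an eventual bound for $\mu_k$ and $\nu_k$. Theorem 1 gives Corollary 1.

In Corollary 2, $\mu_k$ and $\nu_k$ decrease to zero, so $M=M_R$ works for all $\beta_1,\beta_2$. Take $\bar b\le\hat b_R$ smaller than the threshold in Theorem 1. ∎

Corollary 2 covers the usual bias correction, any fixed $\beta_1$, and the choice $\beta_1=\beta_2$. Some restriction on a constant $\beta_2$ is needed even for smooth problems (Reddi, Kale and Kumar, 2018; Zhang et al., 2022).

We next show that the boundedness event in both corollaries is likely when $f$ is coercive.

**Theorem 2.** *Suppose Assumption 3 holds and $f$ is coercive. There are $R,\bar b>0$ with the following property. Let $(\bar\eta_k,a_k,b_k)$ satisfy Assumption 4 with $\limsup b_k<\bar b$, and run Algorithm 1 with $\eta_k=c\bar\eta_k$. Then*
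$$\mathbb P\Big(\sup_k\|x_k\|\le R\Big)\to1\qquad\text{as }c\downarrow0.$$

*Proof.* Choose $y>f(x_0)$ outside $f(\mathcal S)$, and $R$ such that $\{f\le y\}\subset\mathbb B_{R-1}$. Put $M=M_R$ and $T=1/(2M^2(1+\alpha)+2)$. Let $\delta\le1$ be given by Lemma 5 for $y$, and put $\bar b=\min\{\hat b_R,\bar b(\delta)\}$.

Choose $k_0$, independent of $c$, such that for all $i,k\ge k_0$, Assumption 4(3) holds, $b_k'\le\bar b$, $\bar e_k\le\delta$ and $|a_k-a_i|\le\delta$.

The suprema and total variations of $\mu_k$ and $\nu_k$ are $O(c)$. So are $\bar\epsilon_0$ and $\max_{k\le k_0}\|x_k-x_0\|$. For small $c$, therefore, the iterates up to index $k_0$ lie in $\mathbb B_R$, and $\Phi_{k_0}\le y$. Moreover, $\mu_k,\nu_k\le M$, and all windows satisfy $\ell(W_i)\le2T$ and $V(W_i)\le\delta/2$. By Lemma 6, the event that $\widetilde N_i\le\delta/2$ for every $i$ has probability tending to $1$.

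On this event we argue by induction over the windows. Suppose $\Phi_p\le y$ at the start of a window, and all earlier iterates lie in $\mathbb B_R$. Then $x_p\in\mathbb B_{R-1}$. As long as the iterates remain in $\mathbb B_R$, Lemma 7 gives
$$\|x_{k+1}-x_k\|\le\eta_k\big(M^2(1+\alpha)+1\big)=\frac{\eta_k}{2T}.$$
They therefore cannot leave $\mathbb B_R$ during the window. The window is then $\delta$-accurate, and Lemma 5 gives $\Phi_q\le y$ at its end. ∎

## 5. Applications: Complexity of Adam with a Constant Stepsize

We call $x$ *$(\delta,\epsilon)$-stationary* if the set
$$\operatorname{conv}\bigcup_{\|z-x\|\le\delta}D_f(z)$$
contains a vector of norm at most $\epsilon$. For $D_f=\partial f$, this is Goldstein stationarity.

In this section, *Adam* means the original method with $\beta_1=\beta_2=\beta$. That is, $\alpha=0$, $m_0=v_0=0$, $h(v)=(\sqrt v+\varepsilon)^{-1}$, $a_k=b_k=1-\beta$, and $\rho_{m,k}=\rho_{v,k}=(1-\beta^k)^{-1}$.

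**Theorem 3.** *Suppose Assumption 3(1)–(3) holds, $\Theta$ is finite, $L=\sup_RL_R<\infty$, and $f$ is bounded below. There is a constant $C$, depending only on the problem, $x_0$ and $\varepsilon$, such that the following holds.*

*Let $\delta\in(0,1]$, and let $\epsilon=1/J$ for an integer $J\ge2$. Let $K\ge\delta^{-1}\epsilon^{-4}$ be a multiple of $J$. Run Adam for $2K$ iterations with*
$$\beta=1-\epsilon^3,\qquad\eta_k\equiv\eta=\delta\epsilon^2,$$
*and draw $\tau$ independently and uniformly from $[K,2K)$. Then, for every $\varpi\in(0,1)$, the iterate $x_\tau$ is $(C\delta/\varpi,\,C\epsilon/\varpi)$-stationary with probability at least $1-\varpi$.*

*Proof.* The constant $C$ may change from line to line. Put $a=1-\beta=J^{-3}$. For $k\ge1$, let $\hat m_k=m_k/(1-\beta^k)$ and $\hat v_k=v_k/(1-\beta^k)$, and let $\hat m_0=\hat v_0=0$. With $w_k=h(\hat v_k)\odot\hat m_k$, we have $x_{k+1}=x_k-\eta w_{k+1}$.

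*Step 1: dissipation.* We can write $w_k=H_km_k$, where
$$H_k=\operatorname{Diag}\Big(\sqrt{(1-\beta^k)v_k}+\varepsilon(1-\beta^k)\Big)^{-1}\quad(k\ge1),\qquad H_0=H_1.$$
Then $H_k\succeq(L+\varepsilon)^{-1}I$. Since $v_{k+1}\ge\beta v_k$, we also have $H_{k+1}\preceq\beta^{-1/2}H_k$. Lemma 2(a) applies with $\varrho=1$, and summing it gives
$$\sum_{k<2K}\langle g_k,w_{k+1}\rangle\ge\frac1{2(L+\varepsilon)}\sum_{k<2K}\|m_k\|^2.\tag{7}$$

*Step 2: the path is nearly straight over $J$ steps.* The sequences $\hat m_k$ and $\hat v_k$ are moving averages of $g_k$ and $g_k^2$, with weights
$$\hat a_k=\frac a{1-\beta^{k+1}}\le a+\frac1{k+1}.$$
Let $I_l=[(l-1)J,lJ)$ and $\omega_l=\epsilon+l^{-1/2}$. For $k\in I_l$, put $E_k=\omega_l^2+\omega_l\|\hat m_k\|$.

For $l\ge2$, we have $\sum_{k\in I_l}\hat a_k\le2\omega_l^2$. Thus $\hat m$ varies by $O(\omega_l^2)$ and $\sqrt{\hat v}$ varies by $O(\omega_l)$ over these steps. Consequently,
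$$\|w_i-w_k\|+\epsilon\|w_k\|\le CE_k\qquad\text{for }k\in I_l,\ (l-1)J\le i\le lJ.\tag{8}$$
For $l=1$, (8) holds because $w_k$ is bounded and $\omega_1\ge1$.

Let $p=(l-1)J$, $z(t)=x_{p+\lfloor Jt\rfloor}$ and $d(t)=d_{p+\lfloor Jt\rfloor}$. By (8), for every $k\in I_l$,
$$r(z)\le C\eta JE_k,\qquad\|\Delta z+\eta Jw_k\|\le C\eta JE_k.$$
Apply Proposition 2 to each $f_s$, with the subgradients $\chi(z(t),s)$, and average over $s$. This gives $|\operatorname{Err}_f(z,d)|\le Cr(z)$, and hence
$$f(x_{p+J})-f(x_p)\le\eta\sum_{k\in I_l}\big(-\langle d_k,w_k\rangle+CE_k\big).\tag{9}$$

*Step 3: the momentum is small on average.* Since $w_k$ is $\mathcal F_k$-measurable, (8) gives
$$\mathbb E\langle d_k,w_k\rangle=\mathbb E\langle g_k,w_k\rangle\ge\mathbb E\langle g_k,w_{k+1}\rangle-C\,\mathbb EE_k.$$
Sum (9) over $l$, and use (7) and $1/\eta\le K\epsilon^2$:
$$\sum_{k<2K}\mathbb E\|m_k\|^2\le CK\epsilon^2+C\sum_{k<2K}\mathbb EE_k.$$
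For $k\ge J^3$, we have $\|\hat m_k\|\le2\|m_k\|$. Hence
$$E_k\le\omega_l^2+2\omega_l\|m_k\|+L\omega_l\mathbf 1_{\{l\le J^2\}}.$$
Since $K\ge J^4$,
$$J\sum_{l\le2K/J}\omega_l^2\le4K\epsilon^2+2J(1+\log K)\le CK\epsilon^2,\qquad J\sum_{l\le J^2}\omega_l\le3J^2\le3K\epsilon^2.$$
Young's inequality absorbs the terms $\omega_l\|m_k\|$ into the left side. We obtain $\sum_{k<2K}\mathbb E\|m_k\|^2\le CK\epsilon^2$, and therefore
$$\mathbb E\|m_{\tau-i}\|\le C\epsilon\qquad(0\le i\le J^3).$$

*Step 4: stationarity.* Let $I=[\tau-J^3,\tau)$. All indices in $I$ are at least $J^3$. The vector $\bar d=a\sum_{k\in I}d_k$ is a convex combination of elements of the sets $D_f(x_k)$, and
$$\bar d=m_\tau-m_{\tau-J^3}+a\sum_{k\in I}m_k-a\sum_{k\in I}\xi_k.$$
The last sum contributes at most $2L\sqrt a$ to the expected norm, so $\mathbb E\|\bar d\|\le C\epsilon$. Also,
$$\mathbb E\max_{k\in I}\|x_k-x_\tau\|\le C\eta\,\mathbb E\sum_{k\in I}\|m_{k+1}\|\le C\eta J^3\epsilon=C\delta.$$
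Markov's inequality completes the proof. ∎

**Remark 2.** The bound of Liu (2026) is $O(\epsilon^{-13/2})$, for a related criterion in which the squared radius is of order $\epsilon$. At $\delta=\sqrt\epsilon$, Theorem 3 gives $O(\epsilon^{-9/2})$ without random stepsizes. Liu's result, however, needs no definability, allows heavy tails, and has explicit constants. Our constant involves $C_D$ and $1/\varepsilon$, and may be large.

Randomized methods designed for this problem achieve $O(\delta^{-1}\epsilon^{-3})$ (Cutkosky, Mehta and Orabona, 2023). Replacing randomization by structure along segments also appears, for a different algorithm, in Kong and Lewis (2024).

## 6. Sharpness of the Assumptions

In this section we use Adam with $h(v)=(v+\varepsilon)^{-1/2}$, $\alpha=0$, and no bias correction.

### 6.1 The Constant 4

**Proposition 5.** *Let $\rho>4$ and $\varepsilon>0$. There are $r,\sigma>0$ and an initial state with the following property. Sample the functions*
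$$f_\pm(x)=|x|\pm\sigma\max\{|x|-r,0\}$$
*with equal probabilities, so that $f(x)=|x|$. Run Adam with $a_k=\eta_k=c/(k+1)$ and $b_k=\rho a_k$. With probability tending to $1$ as $c\downarrow0$, the iterates are bounded and every point of $[-r,r]$ is a cluster point.*

*Proof.* Use $\chi(x,\pm)=\operatorname{sign}(x)(1\pm\sigma\mathbf 1_{\{|x|>r\}})$. The associated differential inclusion is
$$\dot x=-m(v+\varepsilon)^{-1/2},\qquad\dot m\in\partial|\cdot|(x)-m,\qquad\dot v\in\rho\,(U(x)-v).\tag{10}$$
Here $U(x)$ is $[0,1]$ for $|x|<r$, it is $[0,1+\sigma^2]$ for $|x|=r$, and it is $\{1+\sigma^2\}$ for $|x|>r$.

Put $\gamma=(\rho-4)/8$, and define $\psi_0>0$ by $\frac\rho4(1-(1+\varepsilon)\psi_0^4)=1+\gamma$. Set
$$r=\frac{\psi_0^2}{4\rho^2},\qquad\underline v=\frac{16}{\psi_0^4},\qquad Q_*=\frac\gamma{\psi_0}\int_{-r}^r\sqrt{2(r-|x|)}\,dx,\qquad m_*=\frac{\sqrt{2Q_*}}{\psi_0}.$$
Choose $\sigma$ so that $(1+\sigma^2)(1-(1+m_*)^{-\rho})>\underline v$, and let
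$$Z=\big\{(x,m,v):\ r\le|x|\le r+3/\sqrt\varepsilon,\ \ |m|\le2,\ \ \underline v\le v\le2+\sigma^2\big\}.$$

We claim that, within a uniformly bounded time $T_0$, every solution of (10) starting in $Z$ reaches an interior point of $Z$ at which $x$ has the opposite sign. By symmetry, assume $x(0)\ge r$. For all $t>0$ we have $|m|\le2$ and $v<2+\sigma^2$. Write $\psi=(v+\varepsilon)^{-1/4}$ and $Q=\psi^2m^2/2$.

*Approach.* While $x\ge r$, we have $\dot m=1-m$. So the first time $t_1$ at which $x=r$ and $m\ge0$ is uniformly bounded. On $(0,t_1)$ we have $x>r$. Hence $v(t_1)\ge\underline v$, and $\psi(t_1)\le\psi_0/2$.

*Crossing.* After $t_1$ the solution enters $(-r,r)$. As long as $|x|<r$ and $\psi\le\psi_0$, we have $1+\gamma\le\dot\psi/\psi\le\rho/4$, and
$$\frac d{dt}(|x|+Q)=2Q\Big(\frac{\dot\psi}\psi-1\Big)\ge2\gamma Q.$$
Thus $Q\ge r-|x|>0$, the momentum stays positive, and $-\dot x=\psi\sqrt{2Q}$. It follows that
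$$\int\psi\,dt\le\int_{-r}^r\frac{dx}{\sqrt{2(r-|x|)}}=2\sqrt{2r}.$$
This bounds the duration of the phase. It also gives $\psi\le\psi_0/2+\frac\rho2\sqrt{2r}<\psi_0$. The phase therefore ends at $x=-r$, where $Q\ge2\gamma\int Q\,dt\ge Q_*$, and so $m\ge m_*$.

*Turning.* Next $x<-r$ and $\dot m=-1-m$. The momentum vanishes after a time between $\log(1+m_*)$ and $\log3$. At that moment $v>\underline v$, by the choice of $\sigma$, and $r<|x|<r+3/\sqrt\varepsilon$. This proves the claim.

Now start Adam in $Z$. The sequences $g_k$, $m_k$ and $v_k$ are uniformly bounded. The noises in the updates of $m_k$ and $v_k$ are bounded martingale differences. By Kolmogorov's inequality, for any $\delta>0$, all their $\eta_k$-weighted sums over ranges are at most $\delta$ with probability tending to $1$ as $c\downarrow0$.

If $\delta$ and $c$ are small enough, then on this event each visit to $Z$ is followed, within duration $T_0+1$, by a visit to $Z$ with $x$ of the opposite sign. Indeed, otherwise the Arzelà–Ascoli theorem and (F1) would produce a solution of (10) that contradicts the claim.

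Hence the iterates are bounded and cross $[-r,r]$ infinitely often, with steps tending to zero. ∎

This example satisfies Assumptions 3 and 4, except for Assumption 4(3), and its schedule is coupled. So the constant $4$ cannot be increased in Corollary 1, nor in the condition $\tau_2\le4\tau_1$ of Xiao, Hu, Liu and Toh (2024).

### 6.2 Uniform Conservativity

**Proposition 6.** *Let $\varepsilon=1$, $a_k=1$, $\eta_k=(k+1)^{-1}$ and $b_k=(k+1)^{-1/2}$. There are a nonnegative function $f$ on $\mathbb R^3$, a field $D_f$ satisfying Assumption 1, and noiseless subgradients $g_k\in D_f(x_k)$ for which Adam converges to a point outside $\mathcal S$.*

*Proof.* Let $\mathcal G$ consist of $\mathbf 1=(1,1,1)$ and the three permutations of $(5,-1,-1)$. Put $\varphi(g)=g/\sqrt{g^2+1}$.

The images of the three permutations form a nondegenerate triangle orthogonal to $\mathbf 1$. Its barycenter is $\frac13(5/\sqrt{26}-\sqrt2)\mathbf 1$, a negative multiple of $\mathbf 1$. Hence $0$ is an interior point of $\operatorname{conv}\varphi(\mathcal G)$, and there is $\kappa>0$ with
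$$\max_{g\in\mathcal G}\langle x,\varphi(g)\rangle\ge\kappa\|x\|\qquad\text{for all }x.$$

Consider the ranges $[j^4,(j+1)^4)$, whose durations satisfy $\ell_j\sim4/j$. Let $X_j=x_{j^4}$. Throughout the $j$-th range, let $g_k$ be a fixed $g\in\mathcal G$ that maximizes $\langle X_j,\varphi(g)\rangle$.

Each step in this range contracts $v_k-g^2$ by a factor of at most $1-(j+1)^{-2}$. Therefore $X_{j+1}=X_j-\ell_j(\varphi(g)+O(1/j))$. For large $j$,
$$\|X_{j+1}\|^2\le\|X_j\|^2-\kappa\ell_j\|X_j\|+C\ell_j^2.$$
Since $\sum\ell_j=\infty$ and $\sum\ell_j^2<\infty$, we obtain $X_j\to0$, and hence $x_k\to0$.

The set $Y=\{x_k:k\ge0\}\cup\{0\}$ is compact and countable. Let $f(x)=|\langle\mathbf 1,x\rangle+R|$, with $R$ so large that $\langle\mathbf 1,x\rangle+R>0$ on $Y$. Define $D_f=\operatorname{conv}\mathcal G$ on $Y$, and $D_f=\partial f$ elsewhere.

This map is graph-closed. It is conservative, because an absolutely continuous curve has zero velocity at almost every time at which it lies in a countable set. Every vector in $\operatorname{conv}\mathcal G$ has coordinate sum $3$. Hence $0\notin D_f(0)$ and $f(\mathcal S)=\{0\}$. ∎

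In this example, every hypothesis of Theorem 1 holds except (A4). Conservativity and the Sard condition are therefore sufficient for coupled schedules, but not for uncoupled ones.

## 7. Conclusion

For expectations of definable losses, Adam-family methods do not need their momentum parameters to be tied to the stepsize. A chain rule that is uniform over scales yields almost sure convergence, guarantees for constant $\beta_1$ and $\beta_2$, and boundedness of the iterates. It also yields a polynomial complexity bound for the original Adam on Lipschitz definable finite sums. The two counterexamples show that neither the ratio condition nor the uniformity of the chain rule can be dropped.

Three questions remain open. The threshold $\bar b$ in Corollary 2 comes from compactness and is not explicit. We do not know whether Adam with nonrandom stepsizes attains $O(\delta^{-1}\epsilon^{-3})$. It would also be useful to extend the results to heavy-tailed noise and to random reshuffling.
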